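\documentclass[aps,pre,preprint,nofootinbib]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm}

\newcommand{\mat}[1]{\bm{\mathrm{#1}}}
\newcommand{\TM}{\bm{\mathcal{T}}}
\newcommand{\Det}{\mathcal{Z}}
\newcommand{\hor}{\leftrightarrow}
\newcommand{\ver}{\updownarrow}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\So}{\mathbf{o}}
\newcommand{\Se}{\mathbf{e}}
\newcommand{\lh}{\hat{\lambda}}
\newcommand{\Lh}{\hat{\bm{\Lambda}}}
\newcommand{\Zstrip}{Z_{\mathrm{strip}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{The Ising model on the open rectangle:\\ A short derivation by folding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hucht expressed the partition function of the anisotropic Ising model on an open $L\times M$ rectangle, with $M$ even, as an explicit product times a residual determinant of size $M/2$. We give a short, self-contained proof of this formula for all temperatures, including the constant factors. Folding a column at its midpoint makes the transfer matrix conserve a fermion number and turns the open boundary into a single Slater determinant. The partition function is then proportional to a leading principal minor of a function of a tridiagonal matrix. This minor depends on the eigenvectors only through their end components, and Lagrange interpolation brings it into the required form. No Pfaffians, explicit eigenvectors or elliptic functions are needed.
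\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The finite square lattice Ising model was solved on the torus by Onsager and Kaufman \cite{Onsager44,Kaufman49} and on the cylinder by McCoy \& Wu \cite{McCoyWu73}. In both geometries a Fourier transform splits the problem into independent modes. On a rectangle with four open sides the boundaries couple the modes, and the corresponding results date only from 2016. Baxter \cite{Baxter16} used Kaufman's spinors to write the square of the partition function $Z$ as an $M\times M$ determinant, which he evaluated for long strips. Hucht \cite{HuchtI} treated every finite length $L$ and found, for even width $M$ and any temperature,
\begin{equation}
Z=\Zstrip\det(\mat 1+\mat Y).\label{eq:shape}
\end{equation}
Here $\Zstrip$ is an explicit product over the zeroes of a polynomial of degree $M$, and $\mat Y$ is an explicit $M/2\times M/2$ matrix that decays exponentially in $L$. This is equation (87) of \cite{HuchtI}, from which the critical Casimir force on the rectangle was obtained in \cite{HuchtII}.

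The proof in \cite{HuchtI} passes from a $4LM\times4LM$ dimer matrix through a Schur complement to a $2M\times2M$ transfer matrix for $Z^{2}$. That matrix is block diagonalized, its eigenvectors are computed and normalized, and the determinant is recognized as a square. Half-angle identities and a Vandermonde elimination then lead to (\ref{eq:shape}). Baxter's method offers a shorter way to the determinant for $Z^{2}$. The later steps were simplified by Hucht \cite{HuchtIII}, who starts from the same determinant and block diagonalization, parametrizes the eigenvectors by elliptic functions, and arrives at a Hankel determinant of size $M/2$.

In this work we obtain a determinant of size $M/2$ for $Z$ itself in the first step. We pair each Majorana operator of a column with its mirror image. The resulting fermions are conserved in number and are propagated by an $M\times M$ matrix $\TM$, and $Z$ is proportional to a minor of $\TM^{L}$. The basis that defines this minor also makes $\TM+\TM^{-1}$ tridiagonal, so we only need the squared first component of each eigenvector. A cofactor gives the product of the first and last components, and one row of the eigenvalue equation gives their ratio. In a Lagrange basis the minor then takes the form (\ref{eq:shape}). The complete statement is given in section~\ref{sec:result}, and Hucht's effective spin model follows in section~\ref{sec:spin}.

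Several ingredients are taken from earlier work. The fermionic transfer matrix is that of \cite{Kaufman49,SML64,Baxter16}. The reflection symmetry is used in \cite{Baxter16,HuchtI} at the level of the $2M\times2M$ matrix. The idea of working with the tridiagonal matrix $\TM+\TM^{-1}$, there in a different basis, comes from \cite{HuchtI}, and so does most of our notation. Combining two Ising chains into one XX chain \cite{PeschelSchotte84,IgloiJuhasz08} and folding an Ising model along a line \cite{OshikawaAffleck97,Ueda26} are known devices. The relation between minors and end components of eigenvectors is classical for Jacobi matrices and the Toda lattice \cite{Moser75}. Our contribution is to fold before the boundary matrix element is taken, and to show that the eigenvectors can then be bypassed. None of the results of these papers is assumed below, where we use only Slater determinants and textbook linear algebra.

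\section{Model and folded transfer matrix}

The system has $L\geq1$ columns of $M=2N$ spins $\sigma_{\ell,m}=\pm1$, and
\begin{equation}
Z=\sum_{\sigma}\exp\Bigg(K^{\hor}\sum_{\ell=1}^{L-1}\sum_{m=1}^{M}\sigma_{\ell,m}\sigma_{\ell+1,m}+K^{\ver}\sum_{\ell=1}^{L}\sum_{m=1}^{M-1}\sigma_{\ell,m}\sigma_{\ell,m+1}\Bigg).\label{eq:Z}
\end{equation}
We take $K^{\hor},K^{\ver}>0$, as either sign can be changed by reversing every second column or row. We write
\begin{equation}
z\equiv\tanh K^{\hor},\qquad t\equiv\ee^{-2K^{\ver}},\qquad a_{\pm}\equiv\tfrac12(a\pm a^{-1})
\end{equation}
for any number or matrix $a$. Thus $0<z,t<1$ and $z_{-},t_{-}<0$, and $a_{+}^{2}-a_{-}^{2}=1$.

Let $\tau_{m}^{x},\tau_{m}^{y},\tau_{m}^{z}$ be the Pauli matrices of the $m$th spin of a column. The bonds inside a column contribute $\mathcal V_{\ver}$, and those between two columns contribute $(2/|z_{-}|)^{N}\mathcal V_{\hor}$, where
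\begin{equation}
\mathcal V_{\hor}\equiv z^{-\frac12\sum_{m=1}^{M}\tau_{m}^{x}},\qquad
\mathcal V_{\ver}\equiv t^{-\frac12\sum_{m=1}^{M-1}\tau_{m}^{z}\tau_{m+1}^{z}}.
\end{equation}
The sum over all configurations of a boundary column is $2^{N}|+\rangle$, where $|+\rangle$ is the unit vector with all $\tau_{m}^{x}=1$. As $\mathcal V_{\hor}|+\rangle=z^{-N}|+\rangle$, we have
\begin{equation}
Z=Z_{0}\,\langle+|\big(\mathcal V_{\hor}^{1/2}\mathcal V_{\ver}\mathcal V_{\hor}^{1/2}\big)^{L}|+\rangle,\qquad
Z_{0}\equiv\big(2z|z_{-}|\big)^{N}\left(\frac{2}{|z_{-}|}\right)^{LN}.\label{eq:ZV}
\end{equation}

The Jordan--Wigner operators $\Gamma_{2m-1}\equiv\tau_{1}^{x}\cdots\tau_{m-1}^{x}\tau_{m}^{z}$ and $\Gamma_{2m}\equiv\tau_{1}^{x}\cdots\tau_{m-1}^{x}\tau_{m}^{y}$ are Hermitian, square to one and anticommute. The products $h_{j}\equiv\ii\Gamma_{j}\Gamma_{j+1}$ are $h_{2m-1}=\tau_{m}^{x}$ and $h_{2m}=\tau_{m}^{z}\tau_{m+1}^{z}$. We fold the column by setting
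\begin{equation}
\psi_{j}\equiv\tfrac12\big(\ii^{\,j}\,\Gamma_{M+j}+\ii^{-j-1}\,\Gamma_{M+1-j}\big),\qquad j=1,\ldots,M.\label{eq:fold}
\end{equation}
These are canonical fermions, $\{\psi_{j},\psi_{k}\}=0$ and $\{\psi_{j},\psi_{k}^{\dagger}\}=\delta_{jk}$, and the $2^{M}$-dimensional state space of a column is their Fock space. Multiplying out gives
\begin{equation}
\psi_{1}^{\dagger}\psi_{1}=\tfrac12(1-h_{M}),\qquad
\psi_{j}^{\dagger}\psi_{j+1}+\psi_{j+1}^{\dagger}\psi_{j}=\tfrac12(h_{M+j}+h_{M-j}).
\end{equation}
In the second identity, the terms of $\psi_{j}^{\dagger}\psi_{j+1}$ that mix the two halves of the column have real coefficients, so they are anti-Hermitian and cancel. Since $M$ is even, $M\pm j$ has the parity of $j$, and therefore
\begin{equation}
\tfrac12\sum_{m}\tau_{m}^{x}=\psi^{\dagger}\mat F\psi,\qquad
\tfrac12\sum_{m}\tau_{m}^{z}\tau_{m+1}^{z}=\tfrac12+\psi^{\dagger}\mat G\psi,\label{eq:quadratic}
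\end{equation}
with the block diagonal $M\times M$ matrices
\begin{equation}
\mat F\equiv\underbrace{\tau^{x}\oplus\cdots\oplus\tau^{x}}_{N},\qquad
\mat G\equiv(-1)\oplus\underbrace{\tau^{x}\oplus\cdots\oplus\tau^{x}}_{N-1}\oplus\,(0),\qquad
\tau^{x}=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}

In terms of the standard basis $\vec u_{1},\ldots,\vec u_{M}$, the eigenvectors of $\mat F$ with eigenvalues $+1$ and $-1$ are, respectively,
\begin{equation}
\vec s_{k}\equiv\frac{\vec u_{2k}+\vec u_{2k-1}}{\sqrt2},\qquad
\vec a_{k}\equiv\frac{\vec u_{2k}-\vec u_{2k-1}}{\sqrt2},\qquad k=1,\ldots,N.
\end{equation}
By (\ref{eq:quadratic}) the Slater state $\vec s_{1}\wedge\cdots\wedge\vec s_{N}$ has $\sum_{m}\tau_{m}^{x}=M$, so it equals $|+\rangle$ up to a phase. An operator $\exp(\psi^{\dagger}\mat A\psi)$ acts on a Slater state by applying $\ee^{\mat A}$ to each factor, and the overlap of two Slater states is the determinant of the overlaps of their factors. Hence (\ref{eq:ZV}) becomes
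\begin{equation}
Z=Z_{0}\,t^{-L/2}\Det,\qquad
\Det\equiv\det\big(\vec s_{j}\cdot\TM^{L}\vec s_{k}\big)_{j,k=1}^{N},\qquad
\TM\equiv z^{-\mat F/2}\,t^{-\mat G}\,z^{-\mat F/2}.\label{eq:minor}
\end{equation}
The matrix $\TM$ is real, symmetric and positive definite. From $\Tr\mat F=0$ and $\Tr\mat G=-1$ we get $\det\TM=t$.

\section{The tridiagonal matrix $\mathcal T_{+}$}

We introduce
\begin{equation}
b\equiv\tfrac12t_{-}z_{-}>0,\qquad b_{0}\equiv\tfrac12(1-t_{+})<0,\qquad
\mat D\equiv t_{+}\mat 1+2b_{0}\,\vec u_{M}\vec u_{M}^{\top},
\end{equation}
so that $t^{\pm\mat G}=\mat D\pm t_{-}\mat G$. As $\mat F$ is diagonal in the vectors $\vec s_{k},\vec a_{k}$, the matrix elements of $\TM_{+}=\frac12(\TM+\TM^{-1})$ are
\begin{subequations}
\begin{align}
\vec s_{j}\cdot\TM_{+}\vec s_{k}&=\vec s_{j}\cdot(z_{+}\mat D+2b\,\mat G)\vec s_{k}, &
2\,\vec s_{j}\cdot\mat G\vec s_{k}&=\delta_{|j-k|,1}-\delta_{j1}\delta_{k1},\\
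\vec a_{j}\cdot\TM_{+}\vec a_{k}&=\vec a_{j}\cdot(z_{+}\mat D-2b\,\mat G)\vec a_{k}, &
2\,\vec a_{j}\cdot\mat G\vec a_{k}&=-\delta_{|j-k|,1}-\delta_{j1}\delta_{k1},\\
\vec s_{j}\cdot\TM_{+}\vec a_{k}&=\vec s_{j}\cdot\mat D\vec a_{k}=b_{0}\,\delta_{jN}\delta_{kN}.
\end{align}
\end{subequations}
Thus $\TM_{+}$ is tridiagonal in the ordered basis
\begin{equation}
\vec s_{1},\ldots,\vec s_{N},\vec a_{N},\ldots,\vec a_{1},\label{eq:basis}
\end{equation}
with off-diagonal $(b,\ldots,b,b_{0},b,\ldots,b)$. Its diagonal is $t_{+}z_{+}$, to which $-b$ is added at $\vec s_{1}$, $+b$ at $\vec a_{1}$, and $z_{+}b_{0}$ at both $\vec s_{N}$ and $\vec a_{N}$.

To compute $\det(\TM_{+}-c)$, we put
\begin{equation}
c=t_{+}z_{+}-t_{-}z_{-}\xi,\qquad\xi=\cos\varphi.\label{eq:dispersion}
\end{equation}
Without the terms $z_{+}b_{0}$, the principal minors of size $k\leq N$ at the two ends of $\TM_{+}-c$ are $b^{k}C_{k}$ and $b^{k}S_{k}$, where
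\begin{equation}
C_{k}\equiv\frac{\cos([k+\frac12]\varphi)}{\cos\frac{\varphi}{2}},\qquad
S_{k}\equiv\frac{\sin([k+\frac12]\varphi)}{\sin\frac{\varphi}{2}}
\end{equation}
solve the recursion $f_{k+1}=2\xi f_{k}-f_{k-1}$ with $f_{0}=1$ and $f_{1}=2\xi\mp1$. Expanding across the central entry $b_{0}$, we find
\begin{align}
\det(\TM_{+}-c)&=b^{M-2}\big[(bC_{N}+z_{+}b_{0}C_{N-1})(bS_{N}+z_{+}b_{0}S_{N-1})-b_{0}^{2}C_{N-1}S_{N-1}\big]\nonumber\\
&=\frac{b^{M}}{\sin\varphi}\Big[\sin([M+1]\varphi)+2t^{*}\frac{z_{+}}{z_{-}}\sin(M\varphi)+t^{*2}\sin([M-1]\varphi)\Big]\nonumber\\
&=\frac{2b^{M}}{1+t_{+}}\,P(\xi),\label{eq:charpoly}
\end{align}
where $t^{*}\equiv z_{-}b_{0}/b=-t_{-}/(1+t_{+})$ and
\begin{equation}
P(\xi)\equiv\cos(M\varphi)+\beta U,\qquad
\beta\equiv t_{+}\xi-t_{-}\frac{z_{+}}{z_{-}},\qquad
U\equiv\frac{\sin(M\varphi)}{\sin\varphi}.\label{eq:P}
\end{equation}
This is the polynomial $P_{M}$ of \cite{HuchtI}. We regard $\cos(M\varphi)$ and $U$ as Chebyshev polynomials in $\xi$, so that imaginary $\varphi$ needs no separate treatment.

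\section{Eigenvalues of $\mathcal T$}

At the zeroes $\xi=\cos(k\pi/M)$ of $U$, $k=1,\ldots,M-1$, we have $P=(-1)^{k}$, and $P>0$ for $\xi\to\pm\infty$. Hence $P$ has simple real zeroes $\xi_{1}>\cdots>\xi_{M}$, separated by those of $U$, and
\begin{equation}
\sign P'(\xi_{\mu})=\sign U(\xi_{\mu})=\sigma_{\mu}\equiv(-1)^{\mu-1}.\label{eq:signs}
\end{equation}
Through (\ref{eq:dispersion}) they give the eigenvalues $c_{1}<\cdots<c_{M}$ of $\TM_{+}$. These satisfy $c_{\mu}\geq1$ because $\TM$ is positive definite, and we define $\lh_{\mu}\geq1$ by $\lh_{\mu,+}=c_{\mu}$.

We next evaluate $P'$ at the zeroes. Substitution of (\ref{eq:dispersion}) shows that
\begin{equation}
z_{-}^{2}(1-\xi^{2}+\beta^{2})=c^{2}-1,\qquad
z_{-}^{2}\big[t_{+}(1-\xi^{2})+\beta\xi\big]=z_{+}c-t_{+}.\label{eq:two}
\end{equation}
At a zero we have $\cos(M\varphi)=-\beta U$. The identity $\cos^{2}(M\varphi)+(1-\xi^{2})U^{2}=1$ then becomes $(c_{\mu}^{2}-1)U^{2}=z_{-}^{2}$, so $\lh_{\mu}>1$ and $|U|=|z_{-}|/\lh_{\mu,-}$. Moreover, the $\xi$-derivative of $\cos(M\varphi)$ is $MU$, and $(1-\xi^{2})U'=\xi U-M\cos(M\varphi)$. At a zero this gives
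\begin{equation}
(1-\xi^{2})P'=U\big[M(1-\xi^{2}+\beta^{2})+t_{+}(1-\xi^{2})+\beta\xi\big].
\end{equation}
Together with (\ref{eq:signs}) and (\ref{eq:two}) we obtain
\begin{equation}
R_{\mu}\equiv\frac{t_{-}^{2}z_{-}}{|P'(\xi_{\mu})|}
=\frac{(t_{+}z_{+}-\lh_{\mu,+})^{2}-t_{-}^{2}z_{-}^{2}}{M\lh_{\mu,-}^{2}+z_{+}\lh_{\mu,+}-t_{+}}\;\lh_{\mu,-}.\label{eq:R}
\end{equation}
The last fraction is $0/0$ exactly when $\xi_{\mu}^{2}=1$. As $P(-1)>0$, this occurs only for $\mu=1$ on the curve $P(1)=0$ in the $(z,t)$ plane. There it is to be read as its limit, which exists because $R_{\mu}$ is continuous in $z$ and $t$.

Let $\vec x_{\mu}$ be orthonormal eigenvectors of $\TM$, with eigenvalues $\lambda_{\mu}$, labeled so that $\lambda_{\mu,+}=c_{\mu}$. It remains to decide whether $\lambda_{\mu}$ is $\lh_{\mu}$ or $\lh_{\mu}^{-1}$. Conjugation by $\mat J\equiv\diag(1,-1,\ldots,1,-1)$ reverses the sign of every block $\tau^{x}$ in $\mat F$ and $\mat G$ and leaves the entry $-1$ of $\mat G$ unchanged. Therefore
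\begin{equation}
\mat J\TM^{-1}\mat J=\TM+(t^{-1}-t)\,\vec r\,\vec r^{\,\top},\qquad\vec r\equiv z^{-\mat F/2}\vec u_{1}.
\end{equation}
If a positive semidefinite matrix of rank one is added to a symmetric matrix, the old eigenvalues $\alpha_{j}$ and the new ones $\alpha_{j}'$ interlace, $\alpha_{1}\leq\alpha_{1}'\leq\alpha_{2}\leq\cdots\leq\alpha_{M}'$ \cite[section 4.3]{HornJohnson}. So the eigenvalues of $\TM$ occupy the odd positions in the joint spectrum $\lh_{M}^{-1}<\cdots<\lh_{1}^{-1}<\lh_{1}<\cdots<\lh_{M}$ of $\TM$ and $\TM^{-1}$. As $\lh_{\mu}$ has position $M+\mu$, we conclude that
\begin{equation}
\lambda_{\mu}=\lh_{\mu}^{\sigma_{\mu}},\qquad\prod_{\mu=1}^{M}\lh_{\mu}^{\sigma_{\mu}}=\det\TM=t.\label{eq:alternate}
\end{equation}

\section{End components of the eigenvectors}

Let $A_{\mu}\equiv\vec s_{1}\cdot\vec x_{\mu}$ and $B_{\mu}\equiv\vec a_{1}\cdot\vec x_{\mu}$ be the first and last components of $\vec x_{\mu}$ in the basis (\ref{eq:basis}). By Cramer's rule, the corner element of the resolvent of our tridiagonal matrix is
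\begin{equation}
\sum_{\mu=1}^{M}\frac{A_{\mu}B_{\mu}}{c-c_{\mu}}=\vec s_{1}\cdot(c-\TM_{+})^{-1}\vec a_{1}=\frac{b^{M-2}b_{0}}{\det(c-\TM_{+})}.
\end{equation}
Taking residues and using (\ref{eq:charpoly}), we find the product
\begin{equation}
A_{\mu}B_{\mu}=\frac{b^{M-2}b_{0}}{\prod_{\nu\neq\mu}(c_{\mu}-c_{\nu})}=\frac{t_{-}^{2}}{2bP'(\xi_{\mu})}\neq0.\label{eq:AB}
\end{equation}

For the ratio, we write the eigenvalue equation as $t^{-\mat G}z^{-\mat F/2}\vec x_{\mu}=\lambda_{\mu}z^{\mat F/2}\vec x_{\mu}$ and take its component along $\vec u_{1}=(\vec s_{1}-\vec a_{1})/\sqrt2$. Since $t^{-\mat G}\vec u_{1}=t\vec u_{1}$, the result is
\begin{equation}
(t-z\lambda_{\mu})A_{\mu}=(tz-\lambda_{\mu})B_{\mu}.
\end{equation}
The two brackets cannot both vanish, as $z^{2}\neq1$, so by (\ref{eq:AB}) neither does. Consequently,
\begin{equation}
A_{\mu}^{2}=\frac{\kappa}{\prod_{\nu\neq\mu}(c_{\mu}-c_{\nu})}\,\frac{tz-\lambda_{\mu}}{tz^{-1}-\lambda_{\mu}},\qquad
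\kappa\equiv\frac{b^{M-2}b_{0}}{z}<0.\label{eq:weight}
\end{equation}

We also need the product of these weights. The vectors $\TM_{+}^{k}\vec s_{1}$, $0\leq k<M$, form a triangular matrix in the basis (\ref{eq:basis}), and the vectors $\TM_{+}^{k}\vec a_{1}$ do so in the reversed basis. The two matrices have the same diagonal, because the off-diagonal of $\TM_{+}$ reads the same in both directions. In the eigenbasis, their determinants are $\prod_{\mu}A_{\mu}$ and $\prod_{\mu}B_{\mu}$ times the Vandermonde determinant of the $c_{\mu}$. Hence $\prod_{\mu}|A_{\mu}|=\prod_{\mu}|B_{\mu}|$, and (\ref{eq:R}) and (\ref{eq:AB}) give
\begin{equation}
\prod_{\mu=1}^{M}A_{\mu}^{2}=\prod_{\mu=1}^{M}|A_{\mu}B_{\mu}|=\prod_{\mu=1}^{M}\frac{R_{\mu}}{2bz_{-}}.\label{eq:prodA}
\end{equation}

\section{The residual determinant}

Let $\So$ and $\Se$ be the sets of odd and even indices in $\{1,\ldots,M\}$. Following \cite{HuchtI}, we define
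\begin{subequations}\label{eq:defs}
\begin{align}
v_{\mu}&\equiv\frac{tz^{-\sigma_{\mu}}-\lh_{\mu}^{\sigma_{\mu}}}{tz^{\sigma_{\mu}}-\lh_{\mu}^{\sigma_{\mu}}}\prod_{\nu\neq\mu}(c_{\mu}-c_{\nu})^{-\sigma_{\mu}\sigma_{\nu}},\\
d_{\So,\Se}&\equiv\prod_{\mu\in\So}\prod_{\nu\in\Se}(c_{\mu}-c_{\nu}),\\
\mat Y&\equiv-\Lh_{\Se}^{-L}\mat V_{\Se}\mat T_{\Se,\So}\Lh_{\So}^{-L}\mat V_{\So}\mat T_{\So,\Se}.
\end{align}
\end{subequations}
Here $\Lh\equiv\diag(\lh_{\mu})$, $\mat V\equiv\diag(v_{\mu})$ and $(\mat T)_{\mu\nu}\equiv1/(c_{\mu}-c_{\nu})$, and the subscripts select rows and columns. In terms of $Q(c)\equiv\prod_{\mu\in\So}(c-c_{\mu})$, and with (\ref{eq:alternate}), the weights (\ref{eq:weight}) read
\begin{equation}
A_{\mu}^{2}=\frac{\kappa}{v_{\mu}\,Q'(c_{\mu})^{2}}\quad(\mu\in\So),\qquad
A_{\nu}^{2}=\frac{\kappa\,v_{\nu}}{Q(c_{\nu})^{2}}\quad(\nu\in\Se).\label{eq:Av}
\end{equation}
In particular, all $v_{\mu}$ are negative.

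We evaluate the minor $\Det$ in the Lagrange basis
\begin{equation}
\vec y_{\mu}\equiv Q_{\mu}(\TM_{+})\,\vec s_{1},\qquad Q_{\mu}(c)\equiv\frac{Q(c)}{c-c_{\mu}},\qquad\mu\in\So.
\end{equation}
The polynomials $Q_{\mu}$ have degree $N-1$, and $Q_{\mu}(c_{\mu'})=\delta_{\mu\mu'}Q'(c_{\mu})$ for $\mu'\in\So$. Thus their coefficient matrix, multiplied by the Vandermonde matrix of the odd nodes, has determinant $\prod_{\mu\in\So}Q'(c_{\mu})=\pm q^{2}$, where $q\equiv\prod_{\mu<\mu'\in\So}(c_{\mu}-c_{\mu'})$. The coefficient matrix itself therefore has determinant $\pm q$. For $k<N$, the vector $\TM_{+}^{k}\vec s_{1}$ equals $b^{k}\vec s_{k+1}$ plus a combination of $\vec s_{1},\ldots,\vec s_{k}$. So the $\vec y_{\mu}$ arise from $\vec s_{1},\ldots,\vec s_{N}$ by a matrix of determinant $\pm q\,b^{N(N-1)/2}$, and
\begin{equation}
q^{2}b^{N(N-1)}\Det=\det\big(\vec y_{\mu}\cdot\TM^{L}\vec y_{\mu'}\big)_{\mu,\mu'\in\So}.
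\end{equation}
Expanding in eigenvectors and inserting (\ref{eq:Av}), we get
\begin{align}
\vec y_{\mu}\cdot\TM^{L}\vec y_{\mu'}&=\sum_{\nu=1}^{M}A_{\nu}^{2}\lambda_{\nu}^{L}\,Q_{\mu}(c_{\nu})Q_{\mu'}(c_{\nu})\nonumber\\
&=\kappa\Bigg[\delta_{\mu\mu'}\frac{\lh_{\mu}^{L}}{v_{\mu}}-\sum_{\nu\in\Se}\frac{\lh_{\nu}^{-L}v_{\nu}}{(c_{\mu}-c_{\nu})(c_{\nu}-c_{\mu'})}\Bigg].
\end{align}
The bracket is the matrix $\Lh_{\So}^{L}\mat V_{\So}^{-1}-\mat T_{\So,\Se}\Lh_{\Se}^{-L}\mat V_{\Se}\mat T_{\Se,\So}$. We extract its first term and move the factor $\Lh_{\Se}^{-L}\mat V_{\Se}\mat T_{\Se,\So}$ to the front, using $\det(\mat 1-\mat A\mat B)=\det(\mat 1-\mat B\mat A)$. With (\ref{eq:minor}) this yields
\begin{equation}
Z=\Zstrip\det(\mat 1+\mat Y),\qquad
\Zstrip\equiv\frac{Z_{0}\,t^{-L/2}}{q^{2}\,b^{N(N-1)}}\prod_{\mu\in\So}\frac{\kappa\,\lh_{\mu}^{L}}{v_{\mu}}>0.\label{eq:Zodd}
\end{equation}

\section{Resulting partition function}\label{sec:result}

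Equation (\ref{eq:Zodd}) is already a closed formula. To obtain the prefactor in the form given in \cite{HuchtI}, we square it. The product of all equations (\ref{eq:Av}) and the second equation in (\ref{eq:alternate}) give, respectively,
\begin{equation}
\frac{\kappa^{M}}{q^{4}}\prod_{\mu\in\So}\frac{1}{v_{\mu}^{2}}=d_{\So,\Se}^{2}\prod_{\mu=1}^{M}\frac{A_{\mu}^{2}}{v_{\mu}},\qquad
t^{-L}\prod_{\mu\in\So}\lh_{\mu}^{2L}=\prod_{\mu=1}^{M}\lh_{\mu}^{L}.
\end{equation}
With (\ref{eq:prodA}), $2N(N-1)=M^{2}/2-M$ and $Z_{0}^{2}=(2zz_{-})^{M}(2/z_{-})^{LM}$, it follows that
\begin{equation}
\Zstrip^{2}=z^{M}\left(\frac{2}{z_{-}}\right)^{LM}b^{-M^{2}/2}\,d_{\So,\Se}^{2}\prod_{\mu=1}^{M}\frac{R_{\mu}\lh_{\mu}^{L}}{v_{\mu}}.
\end{equation}
Inserting (\ref{eq:R}) and taking the positive root completes the proof of the main result of \cite{HuchtI}.

\medskip
\noindent\textbf{Theorem} (Hucht).
\emph{Let $L\geq1$, let $M$ be even, and let $0<z,t<1$. Let $\xi_{1}>\cdots>\xi_{M}$ be the zeroes of the polynomial (\ref{eq:P}), define $\lh_{\mu}>1$ by $\lh_{\mu,+}=c_{\mu}=t_{+}z_{+}-t_{-}z_{-}\xi_{\mu}$, and let $v_{\mu}$, $d_{\So,\Se}$ and $\mat Y$ be given by (\ref{eq:defs}) with $\sigma_{\mu}=(-1)^{\mu-1}$. Then the partition function (\ref{eq:Z}) is}
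\begin{subequations}\label{eq:final}
\begin{equation}
Z=\Bigg[C\,d_{\So,\Se}^{2}\prod_{\mu=1}^{M}\frac{(t_{+}z_{+}-\lh_{\mu,+})^{2}-t_{-}^{2}z_{-}^{2}}{M\lh_{\mu,-}^{2}+z_{+}\lh_{\mu,+}-t_{+}}\,\frac{\lh_{\mu,-}}{v_{\mu}}\,\lh_{\mu}^{L}\Bigg]^{1/2}\det(\mat 1+\mat Y),
\end{equation}
\begin{equation}
C\equiv z^{M}\left(\frac{2}{z_{-}}\right)^{LM}\left(\frac{2}{t_{-}z_{-}}\right)^{M^{2}/2}.
\end{equation}
\end{subequations}
\emph{If $\xi_{1}=1$, the factor with $\mu=1$ is understood as its limit, see (\ref{eq:R}).}
\medskip

As an illustration, take $L=M=2$, $z=1/3$ and $t=1/2$. Then $\lh_{1}\approx2.2808$, $\lh_{2}\approx4.5616$, $v_{1}\approx-0.3807$, $v_{2}\approx-0.0423$ and $R_{1}=R_{2}\approx-0.1617$. The two factors in (\ref{eq:final}) are approximately $20.497$ and $1.00014$, in agreement with the direct sum $Z=41/2$.

\section{Free energy and effective spin model}\label{sec:spin}

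By (\ref{eq:Zodd}), the free energy $-\log Z$ is the sum of the strip part $-\log\Zstrip$, which is an affine function of $L$, and the residual part $-\log\det(\mat 1+\mat Y)$. Since all $v_{\mu}$ have the same sign, $\mat Y$ is similar to $\mat X^{\top}\mat X$, where
\begin{equation}
(\mat X)_{\mu\nu}\equiv\frac{\sqrt{v_{\mu}v_{\nu}}\,(\lh_{\mu}\lh_{\nu})^{-L/2}}{c_{\mu}-c_{\nu}},\qquad\mu\in\So,\ \nu\in\Se.
\end{equation}
By the Cauchy--Binet formula, $\det(\mat 1+\mat X^{\top}\mat X)$ is the sum of the squares of all minors of $\mat X$, including the empty one. We mark the rows and columns of a minor by $n_{\mu}=1$ and put $n_{\mu}=0$ otherwise, so that $\sum_{\mu}\sigma_{\mu}n_{\mu}=0$. Summing over all such $n\in\{0,1\}^{M}$ and using Cauchy's determinant formula, we find
\begin{align}
\det(\mat 1+\mat Y)&=\sum_{n}\prod_{\mu}\big(|v_{\mu}|\lh_{\mu}^{-L}\big)^{n_{\mu}}\prod_{\mu<\nu}|c_{\mu}-c_{\nu}|^{2\sigma_{\mu}\sigma_{\nu}n_{\mu}n_{\nu}}\nonumber\\
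&=\sum_{n}\exp\Big(\sum_{\mu<\nu}K_{\mu\nu}n_{\mu}n_{\nu}-L\sum_{\mu}n_{\mu}\log\lh_{\mu}\Big),
\end{align}
with $K_{\mu\nu}\equiv-\sigma_{\mu}\sigma_{\nu}\log[v_{\mu}v_{\nu}/(c_{\mu}-c_{\nu})^{2}]$. The second line follows because the constraint gives $-\sigma_{\mu}\sum_{\nu\neq\mu}\sigma_{\nu}n_{\nu}=1$ whenever $n_{\mu}=1$. This is the effective spin model of \cite{HuchtI}. It shows that the residual free energy is negative and of order $(\lh_{1}\lh_{2})^{-L}$ for $L\to\infty$ at fixed $M$, $z$ and $t$.

\section{Conclusions}

We have derived Hucht's formula (\ref{eq:final}) from the definition of the model, under the same assumptions as in \cite{HuchtI} and by one argument for all temperatures. The folded fermions (\ref{eq:fold}) replace the passage through $Z^{2}$ and the successive reductions of the matrix size. The weights (\ref{eq:weight}) replace the construction, normalization and transformation of the eigenvectors.

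The derivation also accounts for the form of the result. The size $M/2$ of the residual determinant is the number of fermions in the boundary state. The alternation between dominant and subdominant eigenvalues is interlacing under a rank-one perturbation at the fold. The Cauchy matrices in $\mat Y$ come from interpolating at the odd eigenvalues and evaluating at the even ones.

\begin{thebibliography}{99}

\bibitem{Onsager44} L. Onsager, Phys. Rev. \textbf{65}, 117 (1944).

\bibitem{Kaufman49} B. Kaufman, Phys. Rev. \textbf{76}, 1232 (1949).

\bibitem{McCoyWu73} B. M. McCoy and T. T. Wu, \emph{The Two-Dimensional Ising Model} (Harvard University Press, 1973).

\bibitem{Baxter16} R. J. Baxter, \emph{The bulk, surface and corner free energies of the square lattice Ising model}, J. Phys. A \textbf{50}, 014001 (2017), arXiv:1606.02029.

\bibitem{HuchtI} A. Hucht, \emph{The square lattice Ising model on the rectangle I: Finite systems}, J. Phys. A \textbf{50}, 065201 (2017), arXiv:1609.01963.

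\bibitem{HuchtII} A. Hucht, \emph{The square lattice Ising model on the rectangle II: Finite-size scaling limit}, J. Phys. A \textbf{50}, 265205 (2017), arXiv:1701.08722.

\bibitem{HuchtIII} A. Hucht, \emph{The square lattice Ising model on the rectangle III: Hankel and Toeplitz determinants}, J. Phys. A \textbf{54}, 375201 (2021), arXiv:2103.10776.

\bibitem{SML64} T. D. Schultz, D. C. Mattis and E. H. Lieb, Rev. Mod. Phys. \textbf{36}, 856 (1964).

\bibitem{PeschelSchotte84} I. Peschel and K. D. Schotte, Z. Phys. B \textbf{54}, 305 (1984).

\bibitem{IgloiJuhasz08} F. Igl\'oi and R. Juh\'asz, \emph{Exact relationship between the entanglement entropies of XY and quantum Ising chains}, EPL \textbf{81}, 57003 (2008), arXiv:0709.3927.

\bibitem{OshikawaAffleck97} M. Oshikawa and I. Affleck, Nucl. Phys. B \textbf{495}, 533 (1997).

\bibitem{Ueda26} A. Ueda, T. Numasawa, B. De Vos and M. Watanabe, \emph{Emergent Andreev reflection from a lattice duality defect}, arXiv:2606.23684.

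\bibitem{Moser75} J. Moser, in \emph{Dynamical Systems, Theory and Applications}, Lecture Notes in Physics \textbf{38} (Springer, 1975), p.~467.

\bibitem{HornJohnson} R. A. Horn and C. R. Johnson, \emph{Matrix Analysis}, 2nd ed. (Cambridge University Press, 2013).

\end{thebibliography}

\end{document}
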